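\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\zz}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\title{A short proof of the H\"older property of perturbed skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ilyashenko and Negut proved that a small perturbation of a dominated
skew product over a hyperbolic set is conjugate to a skew product, and
they gave an explicit H\"older exponent for its central leaves. We give
a short self-contained proof of their theorem. The leaves are defined by
shadowing. A fixed point argument shows that they meet every horizontal
slice, and all their other properties follow from one inequality for
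pairs of orbits. No graph transform or invariant manifold theory is
used. The stable and unstable bundles need not be trivial, and no local
product structure is assumed.
\end{abstract}

\section{Introduction}

\subsection{Central leaves and shadowing}

A perturbation of a skew product over a hyperbolic map is usually not a
skew product. If the base dominates the fiber, it still has an invariant
central lamination, by the theory of Hirsch, Pugh and Shub \cite{HPS}.
H\"older dependence of the leaves on the base point was established by
Gorodetski \cite{G}, after a special case due to Ni\c tic\u a and
T\"or\"ok \cite{NT}. Ilyashenko and Negut \cite{IN} weakened the
assumptions and found the exponent. They construct center-stable and
center-unstable laminations by a graph transform, estimate its rate of
contraction, compare leaves along invariant manifolds of the base, and
intersect the two laminations. Pugh, Shub and Wilkinson \cite{PSW}
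extended the H\"older property to dynamically coherent, uniformly
compact laminations, with no triviality assumption on the bundles. Their
starting point is the leaf conjugacy of \cite{HPS}, which is also built
by graph transforms.

We prove the main theorem of \cite{IN} directly. The leaf over a base
point $b$ is defined as the set of points whose orbits stay close, in
the base, to the orbit of $b$. Invariance is then automatic, and two
things remain to be shown. The first is that such points exist at every
height in the fiber (Lemma~\ref{lem:exist}). The second is an inequality
for two orbits that stay close for a given time
(Lemma~\ref{lem:compare}). The graph property of the leaves, their
disjointness, the Lipschitz bound and the H\"older bound all come from
this inequality.

The ingredients have precedents. Shadowing characterizes the leaves
already in \cite{HPS}. The operator in Lemma~\ref{lem:exist} is modeled
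on the usual proof of the shadowing lemma, and Kryzhevich and Tikhomirov
\cite{KT} applied the Schauder--Tychonoff theorem to a product of balls
in order to prove central shadowing. Topological existence arguments are
combined with cone conditions in \cite{BB,CZ} to produce normally
hyperbolic manifolds. Indefinite Lyapunov functions of pairs of points
go back to Lewowicz \cite{L}. Deducing a H\"older exponent from an
escape time is classical \cite[\S19.1]{KH}, and is also done in
\cite{IN}. Our contribution is the way these are put together. In
particular, one Lyapunov function, with a weight of the size of the
perturbation on the fiber, gives both the small Lipschitz constant and
the exponent.

The theorem is stated in Subsection~\ref{sub:statement}. In
Section~\ref{sec:leaves} we construct the leaves and the conjugacy, and
in Section~\ref{sec:holder} we compute the exponent. The appendix,
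Section~\ref{sec:app}, extends the result to fiber maps that are not
onto.

\subsection{Statement of the theorem}\label{sub:statement}

Let $B$ (the \emph{base}) and $M$ (the \emph{fiber}) be compact
Riemannian manifolds, possibly with boundary. Put $X=B\times M$, with
projections $\pi_B,\pi_M$. Let $h:B\to B$ be a $C^2$ diffeomorphism onto
its image, and let $\Lambda=h(\Lambda)$ be a compact set in the interior
of $B$.

\begin{Def}
Let $0<\lambda_-\le\lambda<1$ and $0<\mu_-\le\mu<1$. The set $\Lambda$
is \emph{$(\lambda_-,\lambda,\mu_-,\mu)$-hyperbolic} if there is a
continuous invariant splitting $TB|_\Lambda=E^s\oplus E^u$ with
\[
\begin{aligned}
\lambda_-\|v\|&\le\|dh\,v\|\le\lambda\|v\| &&\text{for } v\in E^s,\\
\mu_-\|v\|&\le\|dh^{-1}v\|\le\mu\|v\| &&\text{for } v\in E^u.
\end{aligned}
\]
\end{Def}

A \emph{skew product} over $h$ is a $C^1$ map
$\F(b,m)=(h(b),f_b(m))$ of $X$, where each $f_b$ is a diffeomorphism of
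$M$.

\begin{Def}
The skew product $\F$ is \emph{dominated} if
\begin{equation}\label{eq:dom}
\|df_b\|_{C^0}<\mu^{-1},\qquad \|df_b^{-1}\|_{C^0}<\lambda^{-1}
\qquad\text{for all } b\in\Lambda .
\end{equation}
A \emph{$\rho$-perturbation} of $\F$ is a $C^1$ diffeomorphism
$\G:X\to X$ onto its image with $d(\G^{\pm1},\F^{\pm1})_{C^1}<\rho$. If
$h$ is not onto, the inverses are to be defined and compared on
$U\times M$, for a fixed neighborhood $U$ of $\Lambda$.
\end{Def}

Throughout, the constants in $O(\cdot)$ depend only on the unperturbed
data, and so does the threshold below which $\rho$ is called small.

\begin{Thm}[The Main Theorem]\label{thm:main}
Let $\F$ be a dominated skew product over a
$(\lambda_-,\lambda,\mu_-,\mu)$-hyperbolic set $\Lambda$, and let
\[
\alpha=\min\left(\frac{\ln\lambda}{\ln\lambda_-},
\frac{\ln\mu}{\ln\mu_-}\right).
\]
If $\rho$ is small, the following holds for every $\rho$-perturbation
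$\G$ of $\F$.

\medskip
a) There are a compact $\G$-invariant set $Y\subset X$ and a continuous
map $p:Y\to\Lambda$ that make the diagram
\[
\begin{CD}
Y @>{\G}>> Y\\
@V{p}VV @VV{p}V\\
\Lambda @>{h}>> \Lambda
\end{CD}
\]
commutative, and $H(x,m)=(p(x,m),m)$ is a homeomorphism of $Y$ onto
$\Lambda\times M$.

\medskip
b) Each leaf $W_b=p^{-1}(b)$ is the graph of a map $\beta_b:M\to B$, and
\begin{gather}
d(\beta_b,b)_{C^0}\le O(\rho),\qquad \Lip\beta_b\le O(\rho),
\label{eq:lip}\\
d(\beta_b,\beta_{b'})_{C^0}\le O(1)\,d(b,b')^{\theta},
\qquad \theta=\alpha-O(\rho).\label{eq:hol}
\end{gather}
The map $H^{-1}$ is H\"older continuous with the same exponent $\theta$.
\end{Thm}

\begin{Rem}
This contains Theorem~1 of \cite{IN}. The modified dominated splitting
condition assumed there implies \eqref{eq:dom}. The triviality of
$E^s,E^u$ and the local product structure used there are not needed. The
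constant in \eqref{eq:hol} is bounded, while in \cite{IN} it has order
$\rho^{-\alpha}$. That paper also permits $\lambda_-=0$ or $\mu_-=0$,
but positive values can always be chosen, and they only improve
$\alpha$.
\end{Rem}

\begin{Rem}
In \cite{IN} the map $H^{-1}$ is said to be H\"older ``with the same
$\alpha$''. The exponent obtained there is $\alpha-O(\rho)$, as above,
and some loss is unavoidable. Indeed, let $M$ be a point and $h$ a linear
Anosov map of the two-torus, so that $\alpha=1$. If $\G$ weakens the
contraction at a fixed point, then $H^{-1}$ cannot be Lipschitz.
\end{Rem}

\section{Construction of the central leaves}\label{sec:leaves}

\subsection{The perturbed map in local coordinates}

For $b\in\Lambda$ we write $b_n=h^n(b)$. For $v=v^s+v^u\in T_bB$ put
\[
|v|=\max(\|v^s\|,\|v^u\|).
\]
This norm is uniformly equivalent to the Riemannian one. So for short
vectors, $|v-v'|$ and $d(\exp_bv,\exp_bv')$ agree up to a bounded
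factor. Note that
\begin{equation}\label{eq:upper}
|dh\,v|\le\mu_-^{-1}|v|,\qquad |dh^{-1}v|\le\lambda_-^{-1}|v|.
\end{equation}
For short $v\in T_bB$, define $R_b^\pm$ and $g_b^\pm$ by
\begin{equation}\label{eq:local}
\G^{\pm1}(\exp_bv,m)=
\Big(\exp_{b_{\pm1}}\big(dh^{\pm1}v+R_b^\pm(v,m)\big),\ g_b^\pm(v,m)\Big).
\end{equation}
By compactness we can fix $\gamma>0$ such that \eqref{eq:dom} still holds
when $4\gamma$ is subtracted from the right-hand sides.

\begin{Lem}\label{lem:local}
There is a constant $D$ with the following property. For every $K>0$
there is $D_K>0$ such that, with $\e=D_K\rho$ and $\rho$ small in terms
of $K$,
\begin{align}
|R_b^\pm(v,m)|&\le D\rho,\label{eq:R0}\\
|R_b^\pm(v,m)-R_b^\pm(v',m')|&\le\e\big(|v-v'|+d(m,m')\big),
\label{eq:R1}\\
d\big(g_b^+(v,m),g_b^+(v',m')\big)&\le
(\mu^{-1}-4\gamma)\,d(m,m')+D|v-v'|\label{eq:g}
\end{align}
for all $b\in\Lambda$, $m,m'\in M$ and $|v|,|v'|\le K\rho$. The last
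inequality also holds for $g_b^-$, with $\lambda$ in place of $\mu$.
\end{Lem}

\begin{proof}
Let $v$ range over a ball of fixed small radius, and suppose first that
$\G=\F$. Then $R_b^\pm$ does not depend on $m$. Since $h$ is $C^2$, we
have $R_b^\pm=O(|v|^2)$ and $\partial_vR_b^\pm=O(|v|)$. The derivatives
$\partial_vg_b^\pm$ are bounded. By continuity and the choice of
$\gamma$, we have $\|\partial_mg_b^+\|<\mu^{-1}-4\gamma$ and
$\|\partial_mg_b^-\|<\lambda^{-1}-4\gamma$, with a uniform margin.

Passing from $\F$ to $\G$ changes $R_b^\pm$, its first derivatives, and
the norms of the first derivatives of $g_b^\pm$ by $O(\rho)$. Now
restrict to $|v|\le K\rho$, with $K^2\rho\le1$. This gives
\eqref{eq:R0}. The other inequalities follow by integrating the
derivative bounds along the segment $[v,v']$ and along a shortest path
from $m$ to $m'$.
\end{proof}

\subsection{Existence of shadowing orbits}

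\begin{Def}
Let $I\ni0$ be an interval of integers. A point $z\in X$
\emph{$r$-shadows $b\in\Lambda$ on $I$} if, for all $n\in I$, the point
$\G^n(z)$ is defined and $d(\pi_B\G^n(z),b_n)\le r$.
\end{Def}

Fix
\[
K_0=\frac{D}{\mu_-\,(1-\max(\lambda,\mu))},\qquad r=2K_0\rho .
\]
We use the Schauder--Tychonoff theorem \cite{T}: \emph{a continuous map
of a nonempty compact convex subset of a Hausdorff locally convex space
into itself has a fixed point.}

\begin{Lem}\label{lem:exist}
For all $b\in\Lambda$ and $m\in M$, some point $(x,m)$ $r$-shadows $b$
on $\zz$.
\end{Lem}

\begin{proof}
Let $A_n=dh(b_n)$. The set
\[
Q=\prod_{n\in\zz}\{v_n\in T_{b_n}B:\ |v_n|\le K_0\rho\}
\]
is convex, and compact in the product topology. Given $v\in Q$, put
$m_0=m$ and define recursively
\[
\begin{aligned}
m_{n+1}&=g^+_{b_n}(v_n,m_n), & w_n&=R^+_{b_n}(v_n,m_n)
&& (n\ge0),\\
m_n&=g^-_{b_{n+1}}(v_{n+1},m_{n+1}),\quad &
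w_n&=-A_nR^-_{b_{n+1}}(v_{n+1},m_{n+1})\quad && (n<0).
\end{aligned}
\]
By \eqref{eq:local}, the points $(\exp_{b_n}v_n,m_n)$ form the orbit of
$(\exp_bv_0,m)$ provided that
\begin{equation}\label{eq:orbit}
v_{n+1}=A_nv_n+w_n\qquad\text{for all } n\in\zz .
\end{equation}
This is the fixed point equation of the map $T$ given by
\[
(Tv)_n^s=A_{n-1}v_{n-1}^s+w_{n-1}^s,\qquad
(Tv)_n^u=A_n^{-1}(v_{n+1}^u-w_n^u).
\]
By \eqref{eq:upper} and \eqref{eq:R0} we have $|w_n|\le D\rho/\mu_-$, so
\[
|(Tv)_n|\le\max(\lambda,\mu)K_0\rho+D\rho/\mu_-=K_0\rho .
\]
Thus $T(Q)\subset Q$. Each $(Tv)_n$ is a continuous function of finitely
many $v_j$, so $T$ is continuous and has a fixed point $v$. As
$\|v_n\|\le2|v_n|\le r$, the point $x=\exp_bv_0$ is as required.
\end{proof}

\subsection{Comparison of two orbits}

Choose a constant $K$ such that $\|v\|\le2r$ implies $|v|\le K\rho$.
From now on $\e$ is the number given by Lemma~\ref{lem:local} for this
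$K$. Put
\[
t=\e/\gamma,\qquad \eta=3\e+Dt,\qquad
\hat\mu^{-1}=\mu^{-1}-\eta,\qquad \hat\lambda^{-1}=\lambda^{-1}-\eta .
\]
The numbers $\e,t,\eta$ are all $O(\rho)$. We take $\rho$ so small that
$\eta\le\gamma$, and that $\hat\lambda$, $\hat\mu$, $\lambda+\eta$,
$\mu+\eta$ lie in $(0,1)$.

\begin{Lem}\label{lem:compare}
If $(x,m)$ and $(x',m')$ both $2r$-shadow $b$ on $[-l,k]$, then
\[
d(x,x')\le O(\rho)\,\big(d(m,m')+\hat\mu^{k}+\hat\lambda^{l}\big).
\]
Here $k$ or $l$ may be infinite, and then the corresponding term is zero.
\end{Lem}

\begin{proof}
It suffices to treat finite $k,l$. Write the two orbits as
$(\exp_{b_n}v_n,m_n)$ and $(\exp_{b_n}v'_n,m'_n)$, with
$|v_n|,|v_n'|\le K\rho$. Their stable, unstable and central distances are
\[
s_n=\|(v_n-v_n')^s\|,\qquad u_n=\|(v_n-v_n')^u\|,\qquad c_n=d(m_n,m_n').
\]
For $0\le n<k$, formulas \eqref{eq:local}, \eqref{eq:R1} and
\eqref{eq:g} give
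\begin{align*}
u_{n+1}&\ge\mu^{-1}u_n-\e(s_n+u_n+c_n),\\
s_{n+1}&\le\lambda s_n+\e(s_n+u_n+c_n),\\
c_{n+1}&\le(\mu^{-1}-4\gamma)c_n+D(s_n+u_n).
\end{align*}
Consider the Lyapunov function
\[
\Phi_n=2u_n-s_n-tc_n .
\]
Combining the three inequalities and using $\e=\gamma t$, we get
\[
\Phi_{n+1}\ge(2\mu^{-1}-\eta)u_n-(\lambda+\eta)s_n-(\mu^{-1}-\gamma)tc_n
\ge\hat\mu^{-1}\Phi_n .
\]
The last step holds term by term: $2\mu^{-1}-\eta\ge2\hat\mu^{-1}$, while
$\lambda+\eta$ and $\mu^{-1}-\gamma$ are at most $\hat\mu^{-1}$. Since
$\Phi_k\le2u_k\le4K\rho$, it follows that
\[
2u_0-s_0-tc_0\le4K\rho\,\hat\mu^{k}.
\]
Reversing time exchanges $s$ with $u$ and $\lambda$ with $\mu$, so the
same argument for $\G^{-1}$ gives
\[
2s_0-u_0-tc_0\le4K\rho\,\hat\lambda^{l}.
\]
The sum of these two inequalities is
\[
s_0+u_0\le2t\,d(m,m')+4K\rho\,(\hat\mu^k+\hat\lambda^l).
\]
This proves the lemma, because $d(x,x')=O(s_0+u_0)$ and $t=O(\rho)$.
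\end{proof}

\subsection{The conjugacy}

\begin{proof}[Proof of statement a) of Theorem~\ref{thm:main}]
Define
\[
W_b=\{z\in X:\ z\text{ $r$-shadows $b$ on }\zz\},\qquad
Y=\bigcup_{b\in\Lambda}W_b .
\]
By definition, $\G(W_b)=W_{h(b)}$. For each $m\in M$, the set $W_b$
contains a point $(x,m)$ by Lemma~\ref{lem:exist}, and only one by
Lemma~\ref{lem:compare} with $k=l=\infty$. Hence $W_b$ is the graph of a
map $\beta_b:M\to B$, with $d(\beta_b,b)_{C^0}\le r$.

Let $b,b'\in\Lambda$ satisfy $d(b_n,b_n')\le r$ for $-l\le n\le k$. Then
all points of $W_b$ and $W_{b'}$ $2r$-shadow $b$ on $[-l,k]$, so
\begin{equation}\label{eq:key}
d\big(\beta_b(m),\beta_{b'}(m')\big)\le
O(\rho)\,\big(d(m,m')+\hat\mu^{k}+\hat\lambda^{l}\big).
\end{equation}
As $b'\to b$, we may let $k,l\to\infty$. Therefore the map
\begin{equation}\label{eq:inverse}
\Lambda\times M\to Y,\qquad (b,m)\mapsto(\beta_b(m),m)
\end{equation}
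is continuous.

It is also injective. Indeed, if $W_b$ meets $W_{b'}$, then
$d(b_n,b_n')\le2r$ for all $n$. So under the unperturbed map, both
$(b,m)$ and $(b',m)$ $2r$-shadow $b$ on $\zz$. Lemma~\ref{lem:compare}
for $\G=\F$ gives $b=b'$.

Since $\Lambda\times M$ is compact, \eqref{eq:inverse} is a homeomorphism
onto $Y$. Let $H$ be its inverse and $p$ the first component of $H$. Then
$p^{-1}(b)=W_b$, and $p\circ\G=h\circ p$ because
$\G(W_b)\subset W_{h(b)}$.
\end{proof}

\section{The H\"older exponent}\label{sec:holder}

It remains to estimate $k$ and $l$ in \eqref{eq:key} in terms of
$d(b,b')$.

\begin{proof}[Proof of statement b) of Theorem~\ref{thm:main}]
We already know that $d(\beta_b,b)_{C^0}\le r$. Taking $b'=b$ and
$k=l=\infty$ in \eqref{eq:key} completes the proof of \eqref{eq:lip}. Put
\[
\theta=\min\left(\frac{\ln\hat\lambda^{-1}}{\ln(\lambda_-^{-1}+\e)},\
\frac{\ln\hat\mu^{-1}}{\ln(\mu_-^{-1}+\e)}\right).
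\]
Then $\theta=\alpha-O(\rho)$ and $0<\theta\le1$. Let $\delta=d(b,b')$. If
$\delta>r$, then
\[
d(\beta_b,\beta_{b'})_{C^0}\le\delta+2r\le3\delta=O(\delta^\theta).
\]

Suppose that $\delta\le r$, and let $[-l,k]$ be the largest interval
around $0$ on which $d(b_n,b_n')\le r$. Write $b_n'=\exp_{b_n}\xi_n$. We
apply \eqref{eq:local} and \eqref{eq:R1} to $\G=\F$, for which
$R_b^+(0,m)=0$. Together with \eqref{eq:upper}, they give
\[
|\xi_{n+1}|\le(\mu_-^{-1}+\e)\,|\xi_n|\qquad(0\le n\le k).
\]
If $k$ is finite, then
$r<d(b_{k+1},b'_{k+1})\le O(\delta)\,(\mu_-^{-1}+\e)^{k}$. By the choice
of $\theta$,
\[
\hat\mu^k\le(\mu_-^{-1}+\e)^{-k\theta}\le O(1)\,(\delta/r)^\theta .
\]
If $k$ is infinite, this bound on $\hat\mu^k$ is trivial. Reversing time,
we get the same bound for $\hat\lambda^l$. Since $r=2K_0\rho$,
inequality \eqref{eq:key} with $m'=m$ yields
\[
d(\beta_b,\beta_{b'})_{C^0}\le O(\rho^{1-\theta})\,\delta^\theta
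\le O(1)\,\delta^\theta ,
\]
which is \eqref{eq:hol}. Finally, $H^{-1}$ is the map
\eqref{eq:inverse}. It is uniformly Lipschitz in $m$ by \eqref{eq:lip}
and uniformly $\theta$-H\"older in $b$ by \eqref{eq:hol}, so it is
$\theta$-H\"older.
\end{proof}

\section{Appendix: fiber maps that are not onto}\label{sec:app}

The leaves constructed in \cite{IN} satisfy $\G(W_b)=W_{h(b)}$, which
forces the fiber maps to be onto. The terminology of that paper,
however, also allows each $f_b$ to embed $M$ into its interior. We show
that Theorem~\ref{thm:main} holds in this case too. Invariance now has to
mean $\G(Y)\subset Y$. The bound on $df_b^{-1}$ is imposed on $f_b(M)$,
and $\G$ is any embedding of $X$ into itself that is $\rho$-close to $\F$
in $C^1$.

Lemmas~\ref{lem:exist} and~\ref{lem:compare} use $\G^{-1}$ only through
the estimates of Lemma~\ref{lem:local}, and they use $M$ only as a metric
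space. So we need only a substitute for $\G^{-1}$, which we obtain by the
familiar device of cutting off at the boundary. Let $M^*=M/\partial M$,
with points $[m]$ and metric
\[
d^*([m],[m'])=\min\big(d(m,m'),\ d(m,\partial M)+d(m',\partial M)\big).
\]
A Lipschitz map on $M$ that is constant on $\partial M$ descends to $M^*$
with the same Lipschitz constant. Fix a small neighborhood $U$ of
$\Lambda$ with $\overline U\subset h(\operatorname{int}B)$, and let
$V=\G(X)\cap(U\times M)$. For small $\rho$, the set $V$ stays a definite
distance away from $U\times\partial M$, and its boundary in $U\times M$
lies in $\G(B\times\partial M)$. We define
$\bar\G=(\bar h,\bar g):U\times M^*\to B\times M^*$ as follows.

\emph{The fiber component.} Put $\bar g=[\pi_M\G^{-1}]$ on $V$, and
$\bar g=[\partial M]$ off $V$. The two formulas agree on the boundary of
$V$. Since $(d\G)^{-1}$ is $O(\rho)$-close to $(d\F)^{-1}$, the
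derivatives of $\pi_M\G^{-1}$ on $V$ obey the bounds on those of $g_b^-$
in the proof of Lemma~\ref{lem:local}. Integrate these bounds along a
path, discarding the part between its first and last points outside the
interior of $V$. At both of those points $\bar g=[\partial M]$. This
gives \eqref{eq:g} for $\bar g$, with $\lambda$ and $d^*$ in place of
$\mu$ and $d$.

\emph{The base component.} Embed $B$ in a Euclidean space and put
$e=\pi_B\G^{-1}-h^{-1}\pi_B$ on $V$. The map
$e\circ\G=\pi_B-h^{-1}\pi_B\G$ is $O(\rho)$ in $C^1$, and $\G^{-1}$ is
uniformly Lipschitz. Hence the supremum of $|e|$ and the Lipschitz
constant of $e$ are $O(\rho)$. This remains so after we set $e=0$ on
$U\times\partial M$. A bounded real Lipschitz function on a subset of a
metric space extends to the whole space with the same Lipschitz constant
and supremum norm \cite{McS}. Extend each coordinate of $e$ to
$U\times M$ in this way, and put
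\[
\bar h(x,[m])=P\big(h^{-1}(x)+e(x,m)\big),
\]
where $P$ is the nearest point projection to $B$. As $P$ is smooth near
$\Lambda$, the difference $\bar h-h^{-1}\pi_B$ is $O(\rho)$ in the
supremum and Lipschitz norms. This gives \eqref{eq:R0} and \eqref{eq:R1}
for $\bar\G$, with $d^*$ in place of $d$. For $\G=\F$ we have $e=0$ and
$\bar h=h^{-1}\pi_B$.

Now define the past of $(x,m)$ to be the $\bar\G$-orbit of $(x,[m])$.
Lemmas~\ref{lem:exist} and~\ref{lem:compare} keep their proofs, with the
backward fiber coordinates in $M^*$; at time zero we use $d^*\le d$. By
construction, $\bar\G$ sends the class of $\G(x,m)$ to $(x,[m])$ whenever
$\G(x,m)\in U\times M$. Therefore $\G(W_b)\subset W_{h(b)}$, and the rest
of the proof of Theorem~\ref{thm:main} is unchanged.

\end{document}
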